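\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}

\newcommand{\qed}{\hspace*{\fill} Q.E.D.}
\newcommand{\head}[1]{\medskip\noindent{\sc #1. \quad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}

\title{On Lagrangian surfaces in a projective irreducible symplectic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

We show that the smooth rational surfaces on projective irreducible
symplectic fourfolds of a given deformation type have bounded Picard number.
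This follows from an inequality between the Euler number $e$ and the
signature $\tau$ of a Lagrangian surface.

\begin{thm}
For each deformation type of irreducible symplectic fourfolds there is a
constant $K$ such that
$$
 \tau(S)^2 \le K\bigl(1+\max\{e(S),0\}\bigr)
$$
for every smooth connected Lagrangian surface $S$ in a projective fourfold
of that type.
\end{thm}

\begin{cor}
Within a deformation type the following hold.
\begin{enumerate}
\item The smooth Lagrangian surfaces with $\chi(\OO_S)\ge0$ which are not of
general type have bounded $e(S)$ and $K_S^2$. In particular, a blow-up of
$\PP^2$ at $r$ points can be embedded for only finitely many $r$.
\item For smooth Lagrangian surfaces, $K_S^2/e(S)$ tends to $2$ as
$e(S)\to\infty$.
\end{enumerate}
The bounds can be chosen uniformly for all types with $b_2\ge5$.
\end{cor}

\head{Remark}
Problem 17 of \cite{JS} asks for which $r$ the blow-up of $\PP^2$ at $r$
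distinct points lies on such a fourfold. It is observed there that a general
configuration of many points has too many moduli. The Corollary excludes all
configurations once $r$ is large, with no restriction on the degree or the
Picard number of the fourfold. We do not compute $K$, and so we do not obtain
the exact list of the values which occur.

\head{Remark}
Ellingsrud and Peskine \cite{EP} proved that the smooth surfaces in $\PP^4$
which are not of general type form a bounded family. Their proof begins with
the double point formula. Ours begins with the same formula and the Fujiki
relation, as in the study of Lagrangian planes by Hassett and Tschinkel
\cite{HT}. The main difficulty is caused by the curves along which $S$ meets
planes that can be flopped.

\head{Remark}
The exponent in the Theorem is optimal. For a smooth curve $C$ of genus $g$
on a $K3$ surface, the Lagrangian surface $C^{(2)}$ in the Hilbert square has
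$\tau=1-g$ and $e=(g-1)(2g-3)$.

\head{Proof of Theorem}
Suppose that there are pairs $(X_k,S_k)$ with
$\tau^2>k(1+\max\{e,0\})$. We omit the index $k$, take $k$ large, and pass to
subsequences freely. \emph{Bounded} means bounded independently of $k$. The
letter $K$ denotes a bounded positive constant, and $a\lesssim b$ means
$a\le Kb$. Since $|\tau|\to\infty$, the surfaces $S$ do not lie in a bounded
family.

\head{Step 1}
Let $\omega$ be the symplectic form and $(\ ,\ )$ the Beauville--Bogomolov
form. Put $b=b_2(X)$, and let $\int v^4=3c(v,v)^2$ be the Fujiki relation
\cite{F}. We regard classes of curves as elements of $\NS(X)_\QQ$. Define $Q$
and $M$ by
$$
 Q(v,w)=\int_S vw=(Mv,w),\qquad Q(v)=Q(v,v).
$$
Since $\omega|_S=0$, the operator $M$ kills the transcendental lattice. It is
thus a self-adjoint operator on the Lorentzian space $\NS(X)_\RR$, whose
dimension is at most $b-2$.

Write $[S]=S'+S''$ with $S'\in\operatorname{Sym}^2H^2$ and $S''$ orthogonal
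to $\operatorname{Sym}^2H^2$. The class $S''$ is primitive of type $(2,2)$,
so the intersection form is positive definite on such classes. If $S'$ is
viewed as an operator $U$, the polarized Fujiki relation gives
$M=c(\tr U+2U)$. Hence two Lagrangian surfaces satisfy
\begin{equation}\label{phi}
 [S]\cdot[S_1]=\Phi(M,M_1)+S''\cdot S_1'',\quad
 \Phi(M,M_1)=\frac1{2c}\Bigl(\tr MM_1-\frac{\tr M\,\tr M_1}{b+2}\Bigr).
\end{equation}
The normal bundle of $S$ is $\Omega_S$, so $[S]^2=e$ and
$c_2(X)\cdot S=-3\tau$. The component of $c_2(X)$ in
$\operatorname{Sym}^2H^2$ is a multiple of the dual form. Therefore
$\tau^2\lesssim(\tr M)^2+S''^2$, and our assumption gives
\begin{equation}\label{bad}
 \Phi(M,M)+\tfrac12S''^2+1\le\frac Kk(\tr M)^2 .
\end{equation}
If all eigenvalues of $M$ are real, then $(\tr M)^2\le(b-2)\tr M^2$, so
$\Phi(M,M)\gtrsim\tr M^2$. This contradicts (\ref{bad}). A self-adjoint
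operator with an eigenvector in the closed positive cone has only real
eigenvalues. Thus \emph{$M$ has no eigenvector in the closed positive cone}.

An ample real class $x$ with $(x,x)=1$ defines a Euclidean norm
$|v|^2=2(v,x)^2-(v,v)$, and hence a Hilbert--Schmidt norm $\mu$ of $M$. We
choose $x$ so that $\mu$ is within a factor $1+1/k$ of its infimum. By
(\ref{bad}) we have $S''^2\lesssim\mu^2$, and so $\mu\to\infty$. We identify
the spaces $\NS(X)_\RR$ isometrically with a fixed space, with $x$ a fixed
vector. We may assume that $M/\mu\to M_\infty\ne0$. A class $y$ in the
positive cone is called \emph{near} if $|y|\lesssim1\lesssim(y,y)$.

Our aim is to show that $M_\infty$ preserves the limit of the movable cones.

\head{Step 2}
The closed movable cone $\Mov$ is dual to the pseudoeffective cone. A big
class $v$ has a Zariski decomposition $v^++\sum c_iD_i$, where $v^+\in\Mov$
and the $D_i$ are prime exceptional divisors orthogonal to $v^+$ \cite{B}.
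Inside the positive cone, $\Mov$ is the union of the nef cones of the
birational models of $X$. A facet of one of these cones corresponds either to
a prime exceptional divisor or to the Mukai flop of disjoint Lagrangian planes
\cite{HT,WW}.

The \emph{wall classes} are the classes of these divisors and of the lines in
these planes, and their images, up to sign, under the monodromy operators
which preserve the Hodge structure. Their orthogonal hyperplanes are the
\emph{walls}. No wall meets the ample cone of a model, and no wall of
divisorial type meets the interior of $\Mov$ \cite{AV,Mar1}. A wall class
satisfies $1\lesssim-(\ell,\ell)\lesssim1$. For divisors this follows from
\cite{Mar2}, and for lines from (\ref{phi}) and $e(\PP^2)=3$. So a wall which
separates two near classes has bounded class.

We may assume that each successive minimum of the lattice $\NS(X)$ is bounded
or tends to infinity. Let $L$ be the primitive sublattice spanned by the
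bounded ones. Every bounded integral class lies in $L$ for large $k$. We may
assume that $L$ has a bounded basis with constant Gram matrix. There are three
cases.

(H) $L$ is hyperbolic. Put $s=1$.

(N) $L$ is negative definite, possibly zero. Put $s=1$. The projection of $x$
to $L^\perp$ is near, and no wall separates it from $x$. A nearby rational
class in $L^\perp$ is therefore nef and big. It defines a birational
contraction $\pi$.

(D) $L$ is negative semidefinite with radical $\ZZ F$, where $(x,F)>0$. Put
$s=1/(x,F)\gtrsim1$. For $v$ on a wall $\ell^\perp$ with $(v,v)=1$ we have
$|(\ell,F)|\lesssim(v,F)$. So a wall separating $x$ from $F$ would do so at a
near point, and its class would lie in $L_\QQ\subset F^\perp$. Hence $F$ is
nef. By \cite{EM,OA,HX,KOS} there is a fibration $\pi:X\to\PP^2$ with
$F=\pi^*\OO(1)$. It is flat, and all components of its fibres are Lagrangian
by Matsushita's theorems \cite{Mat1,Mat2}.

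In case (D), a wall class orthogonal to $F$ becomes bounded after adding a
multiple of $F$, so it lies in $L_\QQ$. We call such a wall \emph{vertical}.
The monodromy group has finite index in the orthogonal group \cite{V}.
Applying Eichler transvections, we find a bounded $n>0$ such that
\begin{equation}\label{per}
 \ell+jnF\ \ (j\in\ZZ)\ \mbox{ is a wall class of the same type as }\ell
\end{equation}
for each vertical $\ell$. So the vertical walls form a periodic arrangement
in $\{(v,F)=1\}$. We choose the basis of $L$ so that $sx$ is bounded on it.

In all cases we may assume that the walls with class in $L_\QQ$, and the
chamber of $sx$, are independent of $k$ on every bounded subset of $L^*_\RR$.
If $s$ is bounded, the basis of $L$ converges to linearly independent vectors.
The walls then converge to a locally finite arrangement, and the chambers
converge to chambers with nonempty interior.

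Choose a near ample class $x_1$ such that $sx_1$ restricts to a fixed
rational linear form on $L$. Choose $A\in H^2(X,\ZZ)$ which restricts to a
fixed positive multiple of that form. In case (H) we take $A\in L$; it is
ample. In case (N) we take the sum of a class in $L$ and a large multiple of
the class defining $\pi$; it is again ample.

In case (D), $A$ need not be algebraic. However $R^2\pi_*\OO_X=K_{\PP^2}$ has
no global section \cite{Ko1}. So $A$ is the class of a line bundle over any
small ball in $\PP^2$. The class of a curve in a fibre is a nonnegative
combination of $F$ and of the classes of the facets of the chamber. Hence this
line bundle is positive.

After multiplying $A$ by a universal constant, we may assume that it is very
ample, on $X$ in cases (H) and (N), and around the fibres in case (D)
\cite{T}. For a curve $C$ with class in $L_\QQ$ we have
\begin{equation}\label{deg}
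 |v\cdot C|\lesssim|v|\,A\cdot C,\qquad A\cdot C\lesssim s\,x_1\cdot C .
\end{equation}
In case (H) the pairs $(X,A)$ form a bounded family. In case (D) so do the
scheme-theoretic fibres of $\pi$, since they have a fixed Hilbert polynomial.

\head{Step 3}
Let $y$ be a near class which is general in $\Mov$, or general in a facet of
$\Mov$. The segment from $x$ to $y$ gives a sequence of flops
$$
 X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_m=X'
$$
with $y$ nef on $X'$. Here $m\lesssim s$. Let $\ell_i$ be the class of the
lines flopped at the $i$-th step, and put $t_i=-(y,\ell_i)\lesssim1$. Let
$E_i$ be the exceptional divisor of that flop, pulled back to a common
resolution. Put $G=\sum t_iE_i$. Then $y-G$ is nef.

The image $W_0\subset X$ of $G$ is the base locus of $y$. It is the union of
the strict transforms of flopped planes, and so its components are rational
Lagrangian surfaces. The classes of curves in $W_0$ lie in the span of the
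$\ell_i$. A curve with $y\cdot C<0$ lies in $W_0$. A curve with $y\cdot C=0$
either lies in $W_0$ or is disjoint from it.

Put $W=W_0$ in cases (H) and (N). In case (D) let $W$ be the union of the
reduced fibres which meet $W_0$.

\begin{lem}\label{bdd}
The surfaces $W$ form a bounded family, and $S\not\subset W$. Let $J$ be the
divisorial part of $I_W\OO_S$, and let $G_S$ be the divisor on $S$ obtained by
restricting $G$ and pushing forward. Then $G_S\lesssim sJ$.
\end{lem}

\noindent{\sc Proof. \quad}
Disjoint planes have independent classes, so there are at most $b_4(X)$ of
them. In cases (H) and (N), a component coming from the $i$-th flop has degree
at most $(A,\ell_i)^2$, and $m$ is bounded. In case (D) the flops can be
performed independently in different fibres, and they preserve $b_4$. So $W$
consists of at most $b_4(X)$ fibres. Thus $W$ is bounded, and hence
$S\not\subset W$.

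In case (D) the ideal of a flopped plane contains the ideal of its fibre,
which contains $I_W^K$ near that fibre. This gives the last assertion. In the
other cases let $\gamma$ be an arc in $X$ not contained in $W$, and let
$\nu_i$ be its order of contact with the $i$-th flopping locus. Suppose that
$\nu_j>\sum_{i<j}\nu_i$. Take an arc inside the $j$-th locus which agrees with
$\gamma$ to order $\nu_j$. Undoing the $i$-th flop lowers the order of
agreement by at most $\nu_i$. We obtain an arc in $W$, and therefore
$\nu_j\le\ord_\gamma I_W+\sum_{i<j}\nu_i$. As $m$ is bounded,
$\nu_j\lesssim\ord_\gamma I_W$. \qed

\medskip
Let $f:V\to W$ be the normalization, with components $V_j\to W_j$. Let $Z$ be
the minimal resolution of a component $V_j$. A curve on $V$ or $Z$ is
\emph{special} if it maps onto a curve in the singular locus of $W$. A curve
on $Z$ is \emph{contracted} if it maps to a point. The surfaces $Z$, with
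their special and contracted curves, form a bounded family.

\begin{lem}\label{rigid}
Let $\Gamma\subset Z$ be a rational curve, neither special nor contracted. If
its deformations in $X$ stay in $W$, for instance if $y\cdot\Gamma<0$, then
$-K_Z\cdot\Gamma\ge3$.
\end{lem}

\noindent{\sc Proof. \quad}
A rational curve in $X$ deforms in a family of dimension at least two
\cite{R,AV}. A general member lifts to a curve $\Gamma'$ on $Z$, and
$-K_Z\cdot\Gamma'\ge3$. The curve $\Gamma'$ specializes to the sum of $\Gamma$
and contracted curves, on which $K_Z$ is nonnegative. \qed

\head{Step 4}
We dispose of the surfaces which lie on exceptional divisors.

\begin{lem}\label{exc}
$S$ lies on no prime exceptional divisor of bounded class. Moreover
$s^2\lesssim\mu$.
\end{lem}

\noindent{\sc Proof. \quad}
Suppose that $S\subset D$. The projection of $x$ to $D^\perp$ is near and lies
on a facet of $\Mov$. Take $y$ general in this facet and close to the
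projection. On $X'$ the facet defines a contraction $\varphi$ of $D$.

The divisor $D$ is covered by a two-dimensional family of rational curves of
class $R=-\varepsilon D/(D,D)$, with $\varepsilon\in\{1,2\}$. The form
$\omega|_D$ comes from a nonzero form on the parameter surface \cite{Mar2}.
Let ${\mathcal F}$ be the closure of this family in the Chow variety. Since
$\omega|_S=0$, the surface $S$ is swept out by components of the members of a
curve in ${\mathcal F}$. We have $A\cdot R\lesssim1$; in case (D) this follows
from (\ref{per}).

Consider a non-integral cycle of class $R$ with rational components. Since
$y\cdot R=0$ and $y$ is general, some component $E$ either satisfies
$y\cdot E<0$ or has class $\theta R$ with $0<\theta<1$. In the second case the
deformations of $E$ stay in $D$. They do not cover $D$, because the components
of a general fibre of $\varphi$ have class $R$. So they sweep out a surface in
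which two general points lie on one of them. Its degree is at most
$(A\cdot E)^2$.

If that surface is not in $W_0$, it is a component of a fibre of $\varphi$.
There are at most $b_4(X)$ such surfaces, since $\varphi$ is semismall and
their classes are independent \cite{dCM}. We add them to $W$, together with
the fibres containing them in case (D). Then $W$ is still bounded, and each
cycle as above has a component whose deformations stay in $W$.

Suppose first that the members sweeping out $S$ are not integral. In case (H)
the non-integral members form a bounded family of dimension at most one, so
$S$ is bounded. In cases (N) and (D) each of them is contracted to a point of
the finite set $\pi(W)$. Then $\pi(S)$ is a point, and $M$ kills a nonzero nef
class. Both conclusions are impossible.

So $S$ is covered by integral rational curves of class $R$. If their
self-intersection on $S$ is positive, then $A^2\cdot S\le(A\cdot R)^2$ in
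cases (H) and (N), and $S$ lies in a fibre in case (D). Hence they are the
fibres of a ruling of $S$.

Each singular fibre contains a smooth rational curve whose deformations stay
in $W$, and these curves are disjoint. Boundedly many of them lie in the
singular locus of $W$. The others have positive self-intersection on the
surfaces $Z$ by Lemma \ref{rigid}, so each component of $W$ contains at most
one. Thus there are boundedly many singular fibres, each with at most
$A\cdot R$ components. Then $\tau(S)$ is bounded, a contradiction.

For the second assertion we may assume that $s\to\infty$. Since
$|F|\lesssim1/s$, it suffices to show that the integer $Q(F)$ is not zero.
Suppose that it is. Then $v=MF$ is orthogonal to $F$ and not proportional to
it, so $(v,v)<0$. Choose $y_0$ in the positive cone with $(y_0,v)<0$. After
adding a multiple of $F$, it lies in the horoball
$(y_0,F)\le\sqrt{(y_0,y_0)}/s$. So does $y_0^+$.

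Only vertical walls meet this horoball. Hence the base locus of $y_0^+$ lies
in finitely many fibres, and the divisors $D_i$ in the Zariski decomposition
of $y_0$ are vertical. The $D_i$ are bounded by (\ref{per}). Now $v$ is the
class of the curves cut on $S$ by general lines of $\PP^2$. Thus
$(y_0^+,v)\ge0$, and $(D_i,v)<0$ for some $i$. Then $S\subset D_i$, which we
have excluded. \qed

\head{Step 5}
From now on $y$ is near, rational and general in $\Mov$. Let $N=\sum a_CC$ be
the negative part of the Zariski decomposition of $y|_S$. As $y-G_S$ is nef,
$N\le G_S\lesssim sJ$. We transfer $N$ to $V$, where intersection numbers are
taken in the sense of Mumford. Put $\deg\Gamma=A\cdot\Gamma$.

Let ${\mathfrak a}$ be the Jacobian ideal of $W$, generated by the $2\times2$
minors of the Jacobian matrices of pairs of functions in $I_W$. Let $k_\Gamma$
be its order along a curve $\Gamma\subset V$. This is zero unless $\Gamma$ is
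special. Put
$$
 \lambda(\Gamma)=\sum_\gamma(\dv j-k_\Gamma\Gamma)\cdot\gamma,
$$
where $\gamma$ runs over the branches of $\Gamma$ at all points, and $j$ is a
general local section of ${\mathfrak a}$. On $Z$, the ideal ${\mathfrak a}$
defines a bounded combination of special and contracted curves, and a
subscheme of bounded length. Together with adjunction and (\ref{deg}), this
shows that
\begin{equation}\label{four}
 \lambda(\Gamma),\quad -\Gamma^2,\quad -y\cdot\Gamma,\quad
 \Gamma'\cdot\Gamma\ \ (\Gamma'\mbox{ special})\quad
 \mbox{are all }\lesssim\deg\Gamma .
\end{equation}
Let $\sum m_\Gamma\Gamma$ be the divisorial part of $f^{-1}(S)$. Call a
component $\Gamma$ \emph{regular} if $m_\Gamma>k_\Gamma$, and \emph{irregular}
otherwise. Put $N_V=\sum a_{f(\Gamma)}\Gamma$, summed over the regular curves.
Let $N_j$ be the part of $N_V$ on $V_j$.

\begin{lem}\label{local}
The divisor $N-f_*N_V$ is effective of degree $\lesssim s$. For every curve
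$\Gamma\subset V_j$,
$$
 N_j\cdot\Gamma\ge-Ks\deg\Gamma,\qquad\mbox{and}\qquad
 N_j^2\le Ks\deg N_j .
$$
These two inequalities hold for any polarization of $V_j$ which satisfies
{\rm(\ref{four})}.
\end{lem}

\noindent{\sc Proof. \quad}
Near a point of $S$ take Darboux coordinates $(z,p)$, with
$\omega=dp\wedge dz$ and $S=\{p=0\}$. Let $r$ be the projection
$(z,p)\mapsto z$ to $S$. We may replace $z$ by $z+Up$ with $U$ a general
symmetric matrix. The bivectors of the planes $dz=0$ so obtained span the
primitive part of $\wedge^2T_X$, and $W$ is Lagrangian. So we may take
$j=\det(\partial\psi_\alpha/\partial p_\beta)$ as the general section of
${\mathfrak a}$, where $\psi_1,\psi_2\in I_W$ are general.

(i) At a general point of a curve $C\subset S\cap W$, the map $r$ is finite on
$W$. Over a small disc in $S$ transversal to $C$, the surface $W$ consists of
distinct Puiseux arcs $p^{(i)}(t)$. Those belonging to $\Gamma$ have order
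$m_\Gamma/e_\Gamma$, where $e_\Gamma$ is the ramification index of $r$.

Suppose that $p$ belongs to a regular curve $\Gamma$, and that $p'$ is another
arc with $\ord p'\ge\ord p$. Expanding $\psi_\alpha(p')-\psi_\alpha(p)=0$
gives $\ord j(p)\ge\ord(p'-p)\ge\ord p$. This says $k_\Gamma\ge m_\Gamma$,
which is false. Hence at most one regular curve lies over $C$. It is
birational to $C$, and $r$ is \'etale at its general point.

The Weierstrass polynomial of a general linear form in $p$ lies in $I_W$. So
the multiplicity of $C$ in $J$ is at most $\sum_i\ord p^{(i)}$. If no regular
curve lies over $C$, then $C$ lies in the singular locus of $W$ and this sum
is bounded. This proves the first assertion. It also shows that
$a_C\lesssim s$ if $C=f(\Gamma)$ with $\Gamma$ regular and $m_\Gamma=1$.

(ii) Write $\psi_\alpha(z,0)=\psi_\alpha(z,p)-\sum\Theta_{\alpha\beta}p_\beta$,
and put $\theta=\det\Theta$. Then $\theta\equiv j$ modulo $(p_1,p_2)$. So
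$\theta$ and $j$ have the same leading coefficient along a regular curve. The
equation of $J$ divides $\psi_\alpha(z,0)$. By Cramer's rule we have, locally
on $V$,
$$
 r^*J\le\dv\theta+\sum m_\Gamma\Gamma .
$$
The divisors $r^*N$ and $N_V$ have the same coefficients along regular curves.
Along other curves we use $N\lesssim sJ$, and the fact that irregular curves
are special with bounded $m_\Gamma$. For a regular curve $\Gamma$ with image
$C$ and $a=a_C$, we obtain from (\ref{four})
\begin{equation}\label{pull}
 \sum_\gamma(r^*N-a\Gamma)\cdot\gamma\le(N_V-a\Gamma)\cdot\Gamma+Ks\deg\Gamma .
\end{equation}

(iii) Put $B=\sum(m_\Gamma+1)\Gamma$, summed over all components of
$f^{-1}(S)$. The form $p\,dz$ is closed on $V$. On a resolution it vanishes on
the fibre over the given point. So it equals $dg$ for a local function $g$ on
$V$ which vanishes at that point. Then $\dv g\ge B$.

Let $\Gamma$ be regular, $m=m_\Gamma$, and let $w$ be a local equation of $C$
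in $S$. Put $\kappa=\sum_\gamma(r^*C-\Gamma)\cdot\gamma$. At the general point
of $\Gamma$, the leading term of $p$ is a section of
$N_{S/X}=\Omega_S$ twisted by $I_\Gamma^m/I_\Gamma^{m+1}$. It does not depend
on the coordinates. Since $p\,dz=dg$, it equals $(m+1)(g/r^*w)\,dw$. So the
leading coefficients of $(g/r^*w)\otimes w$ glue along $\Gamma$. Taking
degrees, we find
$$
 -C^2=m\Gamma^2+\sum_\gamma(\dv g-r^*C-m\Gamma)\cdot\gamma
 \ \ge\ B\cdot\Gamma-\Gamma^2-\kappa .
$$
If $m\ge2$, then $r^*w$ modulo $I_\Gamma^2$ is also independent of the
coordinates. In that case $C^2=\Gamma^2+\kappa$, and hence $B\cdot\Gamma\le0$.

Now let $a>0$. Then
$y\cdot C=N\cdot C=a(C^2-\kappa)+\sum_\gamma(r^*N-a\Gamma)\cdot\gamma$. By
(\ref{four}) and (\ref{pull}),
\begin{equation}\label{key}
 N_j\cdot\Gamma+Ks\deg\Gamma\ \ge\
 \begin{cases} a\,B\cdot\Gamma & (m=1),\\ 0 & (m\ge2).\end{cases}
\end{equation}
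For $m=1$ we also have $N_j\cdot\Gamma\ge a\Gamma^2\ge-Ks\deg\Gamma$. This
proves the first inequality.

For $B=\sum b_i\Gamma_i$ with $b_i>0$, and any $a_i$, one has
$$
 \Bigl(\sum a_i\Gamma_i\Bigr)^2=\sum\frac{a_i^2}{b_i}B\cdot\Gamma_i
 -\sum_{i<l}b_ib_l\Bigl(\frac{a_i}{b_i}-\frac{a_l}{b_l}\Bigr)^2
 \Gamma_i\cdot\Gamma_l .
$$
Apply this to $N_j$. The curves with $m\ge2$ contribute nonpositive terms, and
those with $m=1$ have $b_i=2$. By (\ref{key}),
$N_j^2\le\frac12(N_j^2+Ks\deg N_j)$. \qed

\head{Step 6}
In this step $W_j$ is a component of $W_0$, so that $Z$ is rational. Let
$\Sigma$ be the sum of the non-contracted curves along which $Z\to X$ is
nowhere an immersion.

\begin{lem}\label{sub}
A nef class $h$ on $Z$ with $K_Z\cdot h\ge0$ satisfies $y\cdot h\ge0$. In case
{\rm(D)} the class $-K_Z-\Sigma$ is pseudoeffective.
\end{lem}

\noindent{\sc Proof. \quad}
Let $\Delta$ be an effective $\QQ$-divisor on $X$, log canonical at the
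generic point of $W_j$, with $W_j$ as a log canonical centre. We claim that
$\Delta|_Z-K_Z-\Sigma$ is pseudoeffective. This suffices. Indeed, we can take
for $\Delta$ a multiple of a general divisor of class $y$. In case (D) we can
also take a combination of the preimages of many general lines through
$\pi(W_j)$.

After a small perturbation there is a unique log canonical place $E$ over
$W_j$. On a log resolution $\sigma:Y\to X$ write
$K_Y+E+\Delta'=\sigma^*\Delta$. By Kawamata's subadjunction
\cite{Ka2}, \cite[Theorem 8.6.1]{Ko2}, the class $\Delta|_{V_j}-K_{V_j}$ is
the sum of a pseudoeffective class and the effective discriminant divisor of
$(E,\Delta'|_E)\to V_j$.

We bound the discriminant by the argument used for normality in \cite{Ka1}.
Since $R^1\sigma_*\OO_Y(-E-\lfloor\Delta'\rfloor)=0$, the $\OO_{V_j}$-module
$\sigma_*\OO_E(-\lfloor\Delta'\rfloor)$ consists of functions on $W_j$. So it
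lies in the conductor, which vanishes along $\Sigma$. Therefore each component
of $\Sigma$ is dominated by a component of $\Delta'|_E$ with coefficient at
least one. It then has coefficient at least one in the discriminant. The claim
follows because the pull-back of $K_{V_j}$ is $K_Z$ plus an effective
divisor. \qed

\medskip
Let $H$ be a nef and big class on $Z$. Run the minimal model program with
scaling of $H$. It ends with a surface $Z_0$, which is $\PP^2$ or a Hirzebruch
surface with fibre $R$. We obtain
\begin{equation}\label{mmp}
 H=-tK_Z+\beta R+\sum_i(t-n_i)E_i,\qquad 0\le n_1\le n_2\le\cdots\le t .
\end{equation}
Here $E_i$ now denotes the total transform of the $i$-th contracted
$(-1)$-curve, and $n_i=H\cdot E_i$. We have $\beta\ge0$, and $\beta=0$ for
$\PP^2$. Moreover
\begin{equation}\label{sq}
 H^2=t(-K_Z\cdot H)+2\beta t+\sum n_i(t-n_i).
\end{equation}

\begin{lem}\label{sqrt}
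$-y\cdot H\lesssim\min\{t,H^2/t\}\le\sqrt{H^2}$.
\end{lem}

\noindent{\sc Proof. \quad}
By Lemma \ref{rigid} we have $y\cdot R\ge0$, and $y\cdot\Gamma\ge-K$ for every
smooth rational curve $\Gamma$ of negative self-intersection. The Picard
number of $Z$ is bounded. So each $E_i$ is a sum of boundedly many such
curves, and $y\cdot E_i\ge-K$. Since $y\cdot K_Z$ is bounded, (\ref{mmp})
gives $-y\cdot H\lesssim t$.

It remains to treat the case where $\eta=H^2/t^2$ is smaller than a suitable
constant and $y\cdot H<0$. Then $-K_Z\cdot H>0$ by Lemma \ref{sub}, so all
terms of (\ref{sq}) are nonnegative. Hence $\beta\le\eta t$. Also, for each
$i$, either $n_i\le2\eta t$ or $t-n_i\le2\eta t$.

Let $Z_1$ be the surface obtained by contracting the curves with small $n_i$,
and put $h=-K_{Z_1}$. Since $0<-K_Z\cdot H\le\eta t$, the integer $h^2$ is
$O(\eta)$. So $h^2=0$, and $h$ is effective by Riemann--Roch.

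We claim that $h$ is nef. A curve $\Gamma\subset Z_1$ with $h\cdot\Gamma\le-1$
is a component of an anticanonical divisor. So it has intersection number at
most $3$ with $R$ and with the remaining $E_i$. The image of $H$ on $Z_1$ is
nef, but by (\ref{mmp}) its degree on $\Gamma$ is at most $-t+K\eta t<0$. This
proves the claim, and Lemma \ref{sub} gives $y\cdot h\ge0$.

Let $n^*$ be the largest of the small $n_i$. By (\ref{mmp}), the class
$H-(t-n^*)h$ is a combination of $-K_Z$, $R$ and the $E_i$ with nonnegative
coefficients $\lesssim\eta t$. Hence $-y\cdot H\lesssim\eta t$. \qed

\head{Step 7}
We come to the main estimate.

\begin{lem}\label{main}
$N^2=o(\mu)$.
\end{lem}

\noindent{\sc Proof. \quad}
We have $-N^2=-y\cdot N$ and $s\lesssim\sqrt\mu$. By Lemma \ref{local} it
suffices to show that $-y\cdot N_j\le o(\mu)$ for each $j$. By (\ref{deg}),
$$
 \deg N\lesssim s\,x_1\cdot N\le s\,Q(x_1,y)\lesssim s\mu .
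$$
So $H=N_j+KsA$ is nef and big on $V_j$ for suitable $K$, and
$H^2\lesssim s^2\mu$. Also $-y\cdot N_j\le-y\cdot H+Ks$. If $W_j$ is not in
$W_0$, then $y\cdot H\ge0$. Otherwise Lemma \ref{sqrt} gives
$-y\cdot H\lesssim s\sqrt\mu$. This proves the lemma when $s^2=o(\mu)$.

It remains to exclude the following situation. We are in case (D), the numbers
$s^2$ and $\mu$ are comparable, and $-y\cdot H\gtrsim s^2$. We shall repeat the
estimate with a better polarization of $V_j$.

By Lemma \ref{sqrt}, $t$ is comparable to $s^2$ and $H^2$ to $t^2$. By
(\ref{sq}), $\beta\lesssim t$. The class $-tK_{Z_0}+\beta R$ is nef, so there
are only finitely many possibilities for $Z_0$. We use as a basis of $\NS(Z)$
the standard basis of $\NS(Z_0)$ together with the $E_i$. Then $H/t$ has
bounded coordinates. The contracted curves are orthogonal to $H$, so they have
bounded coordinates by the Hodge index theorem.

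We show that the same holds for the special curves. Fix a very ample linear
system of rational curves on $Z_0$, and let $C\subset Z$ be the pull-back of a
general member. By Lemma \ref{sub}, $\Sigma\cdot C\le-K_Z\cdot C\lesssim1$.
So $C$ meets the non-immersive locus in boundedly many points, which are
general points of curves of that locus. Hence the saturation ${\mathcal T}$ of
$T_Z|_C$ in $T_X|_C$ is nef of bounded degree. The quotient is
${\mathcal T}^*$, because $W_j$ is Lagrangian. Thus $T_X|_C$ has bounded
splitting type. So has the bundle ${\mathcal P}^i$ of $i$-jets of functions on
$X$, restricted to $C$, for fixed $i$.

The two equations of the fibre of $\pi$ define a map
${\mathcal P}^i\oplus{\mathcal P}^i\to{\mathcal P}^i$. Its corank at a point
is the value at $i$ of the Hilbert--Samuel function of the fibre. At a
singular point of $W$ on $W_j$, the multiplicity of the fibre is larger than
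at a general point of $W_j$. The fibres form a bounded family, so a fixed $i$
detects this. The rank of our map drops at boundedly many points of $C$.
Therefore the special curves have bounded intersection with $C$, and hence
bounded coordinates.

Let $A'$ be a very ample class on $Z$ with bounded coordinates. We use the
same letter for its image on $V_j$. We claim that
$-y\cdot\Gamma\lesssim A'\cdot\Gamma$ for every curve $\Gamma\subset Z$. If
$\Gamma^2\ge0$, this follows from Lemma \ref{sqrt} and the Hodge index
theorem. If $\Gamma$ is a smooth rational curve with $\Gamma^2<0$, it follows
from Lemma \ref{rigid}. Otherwise $-K_Z\cdot\Gamma\le\Gamma^2<0$. Then
$-K_Z-\Gamma$ is pseudoeffective by Lemma \ref{sub}, and so $A\cdot\Gamma$ and
$y\cdot\Gamma$ are bounded.

Thus $A'$ satisfies (\ref{four}). The class $H/t-A'/K$ is big for large $K$,
and $y\cdot H<0$. So the claim also gives $y\cdot A'\lesssim1$. Finally
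$A'\cdot N_j\le A'\cdot H\lesssim s^2$. By Lemma \ref{local}, the class
$N_j+KsA'$ is nef with square $\lesssim s^3$. Lemma \ref{sqrt} now gives
$-y\cdot N_j\lesssim s^{3/2}=o(\mu)$. \qed

\head{Step 8}
We may assume that the cones $\Mov$ converge to a closed convex cone
${\mathcal C}$, contained in the closed positive cone. The pseudoeffective
cones then converge to its dual ${\mathcal C}^*$. Put
$Q_\infty=\lim Q/\mu$.

Let $v$ be a bounded pseudoeffective class and fix $\theta>0$. The positive
part of $v+\theta x$ is near, so the divisors in its negative part are
bounded. By Lemmas \ref{bdd} and \ref{exc}, the restriction of $v+\theta x$ to
$S$ is pseudoeffective. In particular $M_\infty x\in{\mathcal C}$.

By (\ref{bad}) we have $\Phi(M_\infty,M_\infty)\le0$. As in Step 1, if
$M_\infty$ has an eigenvector in the closed positive cone, then it is
nilpotent. That eigenvector is isotropic, because $M_\infty\ne0$. It follows
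that $M_\infty x\ne0$, and hence $Q(x)\gtrsim\mu$.

Let $y$ be general in $\Mov$, converging to a point of ${\mathcal C}+\theta x$.
Then $(y-N)^2\gtrsim\mu$. For bounded $v$, the Hodge index theorem and Lemma
\ref{main} give
$$
 (N\cdot v)^2\le-N^2\Bigl(\frac{(v\cdot(y-N))^2}{(y-N)^2}-Q(v)\Bigr)
 \le o(\mu^2)+o\bigl((N\cdot v)^2\bigr).
$$
So $N\cdot v=o(\mu)$. Since $y-N$ is nef, we conclude that $Q_\infty\ge0$ on
${\mathcal C}\times{\mathcal C}^*$. That is,
$M_\infty{\mathcal C}\subset{\mathcal C}$.

By the Perron--Frobenius theorem, $M_\infty$ has an eigenvector
$\xi\in{\mathcal C}$. So $M_\infty$ is nilpotent and $\xi$ is isotropic. The
operator is zero on the definite space $\xi^\perp/\RR\xi$. Hence
$Q_\infty(v)=(\xi,v)(w,v)$ with $w\in\xi^\perp$. Since $M_\infty x$ lies in
${\mathcal C}\cap\xi^\perp=\RR_{\ge0}\xi$, we may rescale $\xi$ so that
$$
 Q_\infty(v)=(\xi,v)^2 .
$$
By (\ref{bad}), we now have $S''^2=o(\mu^2)$.

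The norm of $M_\infty$ at a base point $v$ is $2(\xi,v)^2/(v,v)$. This is
strictly smaller at $x+\xi$ than at $x$. By the choice of $x$, the class
$x+\xi$ is not a limit of ample classes. We obtain a contradiction in each of
two cases.

\medskip
(a) \emph{$s$ is bounded.} Some facet $\ell^\perp$ of the ample cone satisfies
$(x+\xi,\ell)<0$ in the limit, and so $(\xi,\ell)<0$. Since
$\xi\in{\mathcal C}$, this facet corresponds to a flop. Let $P$ be the union
of the flopped planes. By (\ref{phi}), $[S]\cdot[P]\gtrsim\mu$.

Let $\tilde S\to S$ be a modification on which the preimage of $P$ is a
divisor $E$, and let $d\ge0$ be the degree of $\OO_P(1)$ on $E$. The excess
intersection formula gives $[S]\cdot[P]=-3d-E^2$.

Choose a near class $y_1$, ample on the flop, with
$u_1=-(y_1,\ell)\gtrsim1$. Choose a general movable $y_2$ converging to
$\xi+\theta x$, and put $u_2=-(y_2,\ell)$. On $\tilde S$ the class $y_1-u_1E$
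is nef, and $y_2-u_2E$ is pseudoeffective. Hence
$$
 0\le(y_1-u_1E)(y_2-u_2E)=Q(y_1,y_2)-u_1u_2\bigl([S]\cdot[P]+d\bigr).
$$
But $Q_\infty(y_1,\xi)=0$. So the right side is negative for small $\theta$,
a contradiction.

\medskip
(b) \emph{$s\to\infty$.} We are in case (D). Suppose that $(\xi,\ell)=0$ in
the limit for each of the finitely many vertical facets of the ample cone.
Then a class close to $x+\xi$ can be moved into the chamber by adding a vector
of $L_\RR$ of norm $o(1)$, and becomes ample. This is impossible. So
$(\xi,\ell)<0$ for some vertical wall class $\ell$ with $(x,\ell)=O(1/s)$. In
particular $\xi$ is not proportional to $\lim sF$, and so
$s^2Q(F)\gtrsim\mu$.

Take $y$ general in $x+\Mov$, converging to $x+\xi$. By (\ref{per}), the
sequence of Step 3 contains $\gtrsim s$ flops with $t_i\gtrsim1$. Each
exceptional divisor of a flop has discrepancy one over $X$. So it is obtained
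by blowing up a component of $W_0$, and there are boundedly many of these.

Let $\Delta$ be a general $\QQ$-divisor of class $y$, and let $\nu_j$ be its
multiplicity along $W_j$. We have shown that $\nu_j\gtrsim s$ for some $j$.
Let $W_l$ be a component of the same fibre which meets $W_j$. Join a point of
$W_j\cap W_l$ to a general point of $W_l$ by an irreducible curve
$C\subset W_l$ of bounded degree.

Around the fibre $\Omega_X\otimes A^2$ is globally generated. So
$\Omega_X\cong T_X$ embeds in a sum of copies of $A^2$. The leading Taylor
term of an equation of $\Delta$ along $C$ therefore gives
$$
 \nu_j-\nu_l\le2\nu_l\,A\cdot C+y\cdot C .
$$
Since the fibre is connected, $\nu_l\gtrsim s$ for all its components. By
\cite{ELS} we have $I_W^{(2n)}\subset I_W^n$, and $I_W^K$ lies in the ideal of
the fibre.

Let $\tilde S\to S$ be a modification on which $G$ restricts to a divisor
$\tilde G$, and on which the ideal of this fibre defines a divisor $T$. We
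have just seen that $\tilde G\gtrsim sT$. The intersection form is negative
definite on the curves of $\tilde S$ contracted by $\pi$. The class $-T$ is
nef on them, and $T^2=-Q(F)$. By the Cauchy--Schwarz inequality,
$-\tilde G^2\gtrsim s^2Q(F)\gtrsim\mu$.

The classes $y-N$ and $y-\tilde G$ are nef, and $\tilde G\ge N$. So Lemma
\ref{main} gives
$$
 (y-N)^2-(y-\tilde G)^2\ge-(\tilde G-N)^2\gtrsim\mu .
$$
On the other hand, $(y-N)^2=Q(y)+o(\mu)=Q(x)+o(\mu)$. For each fixed
$\theta>0$, the class $y-(1-\theta)x$ is near and movable, and $S$ is not in
its base locus. Hence $(y-\tilde G)^2\ge(1-\theta)^2Q(x)$. For small $\theta$
this is a contradiction, and the Theorem is proved. \qed

\head{Proof of Corollary}
We have $3\tau=K_S^2-2e$, which gives the second assertion. Under the
hypotheses of the first, $K_S^2\le9$ and $e\ge0$. So $-3\tau\ge2e-9$, and the
Theorem bounds $e$ and $\tau$. A rational surface has no holomorphic
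two-form, so it is Lagrangian. Finally, there are only finitely many
deformation types with $b_2\ge5$, by \cite{EFGMS} and \cite{EM}. \qed

\begin{thebibliography}{99}
\bibitem{AV} E.~Amerik and M.~Verbitsky, Rational curves on hyperk\"ahler
manifolds, Int. Math. Res. Not. (2015).
\bibitem{B} S.~Boucksom, Divisorial Zariski decompositions on compact complex
manifolds, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).
\bibitem{dCM} M.~de Cataldo and L.~Migliorini, The hard Lefschetz theorem and
the topology of semismall maps, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem{ELS} L.~Ein, R.~Lazarsfeld and K.~Smith, Uniform bounds and symbolic
powers on smooth varieties, Invent. Math. 144 (2001).
\bibitem{EP} G.~Ellingsrud and C.~Peskine, Sur les surfaces lisses de
$\PP_4$, Invent. Math. 95 (1989).
\bibitem{EFGMS} P.~Engel, S.~Filipazzi, F.~Greer, M.~Mauri and R.~Svaldi,
Boundedness of some fibered $K$-trivial varieties, preprint (2025).
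\bibitem{JS} P.~Engel, J.~Hotchkiss, K.~Kemboi, L.~Marquand, A.~Perry and
S.~Schreieder, Open problems in algebraic geometry arising from AI-assisted
exploration, in: Report on the first Jane Street Math+AI Workshop,
arXiv:2612.50916.
\bibitem{EM} P.~Engel and M.~Mauri, Hyperk\"ahler SYZ conjecture,
arXiv:2610.12277.
\bibitem{F} A.~Fujiki, On the de Rham cohomology group of a compact K\"ahler
symplectic manifold, Adv. Stud. Pure Math. 10 (1987).
\bibitem{HT} B.~Hassett and Y.~Tschinkel, Moving and ample cones of
holomorphic symplectic fourfolds, Geom. Funct. Anal. 19 (2009).
\bibitem{HX} D.~Huybrechts and C.~Xu, Lagrangian fibrations of hyperk\"ahler
fourfolds, arXiv:1902.10440.
\bibitem{Ka1} Y.~Kawamata, On Fujita's freeness conjecture for 3-folds and
4-folds, Math. Ann. 308 (1997).
\bibitem{Ka2} Y.~Kawamata, Subadjunction of log canonical divisors II,
Amer. J. Math. 120 (1998).
\bibitem{KOS} Y.-J.~Kim, K.~Oguiso and E.~Shinder, Obstructions for
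codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations,
arXiv:2608.10102.
\bibitem{Ko1} J.~Koll\'ar, Higher direct images of dualizing sheaves I,
Ann. of Math. 123 (1986).
\bibitem{Ko2} J.~Koll\'ar, Kodaira's canonical bundle formula and adjunction,
in: Flips for 3-folds and 4-folds, Oxford Univ. Press (2007).
\bibitem{Mar1} E.~Markman, A survey of Torelli and monodromy results for
holomorphic-symplectic varieties, Springer Proc. Math. 8 (2011).
\bibitem{Mar2} E.~Markman, Prime exceptional divisors on holomorphic
symplectic varieties and monodromy reflections, Kyoto J. Math. 53 (2013).
\bibitem{Mat1} D.~Matsushita, Addendum to: On fibre space structures of a
projective irreducible symplectic manifold, Topology 40 (2001).
\bibitem{Mat2} D.~Matsushita, Equidimensionality of Lagrangian fibrations on
holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000).
\bibitem{OA} OpenAI, The strong hyperk\"ahler SYZ conjecture, preprint (2026).
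\bibitem{R} Z.~Ran, Hodge theory and deformations of maps, Compositio Math.
97 (1995).
\bibitem{T} S.~Takayama, Adjoint linear series on weakly 1-complete K\"ahler
manifolds I: global projective embedding, Math. Ann. 311 (1998).
\bibitem{V} M.~Verbitsky, Mapping class group and a global Torelli theorem for
hyperk\"ahler manifolds, Duke Math. J. 162 (2013); erratum, 169 (2020).
\bibitem{WW} J.~Wierzba and J.~Wi\'sniewski, Small contractions of symplectic
4-folds, Duke Math. J. 120 (2003).
\end{thebibliography}
\end{document}
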